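\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\IW}{\mathrm{IW}}

\begin{document}
\begin{center}
{\Large\bf A variational justification of the Kakinuma model\\ for interfacial gravity waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Duch\^ene and Iguchi proved that the Kakinuma model of size $N$ approximates the full model for interfacial gravity waves with an error $O(\delta_1^{4N+2}+\delta_2^{4N+2})$, where $\delta_1,\delta_2$ are the shallowness parameters of the two layers. Their result covers the equations, the solutions, and the Hamiltonians. We give a shorter proof of all three statements. Taylor's formula gives an error of order $2N+1$ for the velocity, and Galerkin orthogonality squares it. A single stability estimate then yields both a uniform existence time and the error bound for solutions, which gains one derivative.
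\end{abstract}

\section{Introduction}
We consider potential flows of two layers of ideal fluid in $\R^{n+1}$, with the lighter fluid on top, between a flat lid and a variable bottom. The Kakinuma model is obtained from the variational principle for this problem by admitting only velocity potentials that are polynomial in the vertical variable. The upper layer uses the exponents $0,2,\ldots,2N$, and the lower layer uses exponents $0=p_0<p_1<\cdots<p_{N^*}$. The two relevant choices are
\begin{enumerate}
\item[(H1)] $N^*=N$ and $p_i=2i$, the bottom being flat;
\item[(H2)] $N^*=2N$ and $p_i=i$, the bottom being arbitrary.
\end{enumerate}
Polynomials of degree $2N$ suggest a precision $\delta_1^{2N+2}+\delta_2^{2N+2}$. V.~Duch\^ene and T.~Iguchi~\cite{DI2} proved the much better precision
\[
\varepsilon:=\delta_1^{4N+2}+\delta_2^{4N+2}.
\]
The purpose of this paper is to give a simple proof of their theorem.

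\paragraph{Comparison with earlier work}
The consistency proof in~\cite{DI2} rests on T.~Iguchi's analysis of surface waves~\cite{Ig}. That analysis introduces an auxiliary model of size $2N+2$, estimates the coefficients of both polynomial potentials one by one, and compares the two models by duality. The auxiliary model is also used for the Hamiltonians in~\cite{DI0,DI2}. To compare solutions, \cite{DI2} expands the differentiated equations explicitly and estimates the resulting terms twice, first for a solution and then for a difference.

Duch\^ene~\cite{D} observed that such models can be derived by a Galerkin method. Error analysis of Galerkin reductions in thin domains goes back at least to M.~Vogelius and I.~Babu\v{s}ka~\cite{VB}. The mechanisms we use, C\'ea's lemma and Aubin--Nitsche duality, are classical~\cite{C}; here they are needed in Sobolev spaces of both signs, uniformly in the shallowness. From~\cite{DI1,DI2} we borrow the completion of the square in Bernoulli's equation, the use of time derivatives as multipliers, the mean velocity and the trace inequality behind the stability condition, and the choice of comparison function in Section~\ref{S7}.

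\paragraph{Description of the results}
We prove all the main results of~\cite{DI2}, in the same range of parameters. Three observations shorten the argument.

First, in a flattened layer the polynomials form a fixed, translation invariant subspace. One regularity lemma therefore covers the exact and the polynomial problems, in one layer or two. The error in the Dirichlet-to-Neumann map is a product of two Galerkin errors, each bounded by a Taylor remainder. No auxiliary model appears.

Second, after a normalization the model takes the form~\eqref{compact}. Its nonlinearities are polynomials with bounded coefficients, and the singular factors $\delta_\ell^{-1}$ occur only in one operator with constant coefficients. No commutator has to be computed.

Third, the rest state is a solution, so the a priori estimate is a special case of the estimate for differences.

Apart from standard Sobolev calculus, the only result we quote is local existence for \emph{fixed} parameters (Theorem~\ref{local}), which~\cite{DI2} also quotes. It is not used for the consistency or for the Hamiltonians.

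\paragraph{Outline}
Sections~\ref{S2} and~\ref{S3} contain the equations and the statements. Section~\ref{S4} proves consistency. Sections~\ref{S5} and~\ref{S6} prove the stability estimate and uniform existence. Solutions are compared in Section~\ref{S7}, and Hamiltonians in Section~\ref{S8}.

\paragraph{Notation}
We write $\|\cdot\|_k$ for the norm of $H^k(\R^n)$ and, on the strip $\Omega=\R^n\times(0,1)$, for that of $L^2((0,1);H^k)$. The $L^2$ product is $(\cdot,\cdot)$, and $\mathring H^k=\{\phi\,;\,\nabla\phi\in H^{k-1}\}$. For $\bm\phi=(\phi_0,\phi_1,\ldots)$ we call $\bm\phi'=(\phi_1,\ldots)$ the primed components. Throughout, $m>\frac n2+1$ is an integer. Constants never depend on the parameters $\rho_\ell,h_\ell,\delta$ introduced below.

For integers $j>\frac n2$, the algebra $\mathcal M^j=H^j+W^{j,\infty}$ acts on $H^k$ for $|k|\le j$, and it contains the reciprocals of its elements that are bounded below by a positive constant. We use the standard estimates (see~\cite[Appendix B]{L})
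\begin{align}
\|fg\|_{k}&\lesssim\|f\|_{k_1}\|g\|_{k_2}&&(0\le k\le k_1,k_2,\quad k_1+k_2-k>\tfrac n2),\label{product}\\
\|[\partial^\beta,f]g\|_j&\lesssim\|f\|_{\mathcal M^m}\|g\|_{|\beta|+j-1}&&(j=0,1,\quad|\beta|+j\le m).\label{commutator}
\end{align}

\section{The full model and the Kakinuma model}\label{S2}
\subsection{The dimensionless equations}
We use the dimensionless variables of~\cite{DI2}, omitting the underlines. The interface, lid, and bottom are $z=\zeta$, $z=h_1$, and $z=-h_2+b$. The relative densities and depths satisfy
\begin{equation}\label{param}
\rho_1+\rho_2=1,\qquad\frac{\rho_1}{h_1}+\frac{\rho_2}{h_2}=1,\qquad\rho_1<\rho_2,
\end{equation}
and we always assume $\delta_\ell:=h_\ell\delta\le1$ for $\ell=1,2$.

For a single layer $-1+b<z<\zeta$ with shallowness $\delta$, let $\Phi$ solve
\begin{equation}\label{laplace}
\Delta\Phi+\delta^{-2}\partial_z^2\Phi=0,\qquad\Phi|_{z=\zeta}=\phi,\qquad
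(\delta^{-2}\partial_z\Phi-\nabla b\cdot\nabla\Phi)|_{z=-1+b}=0,
\end{equation}
and put
\[
\Lambda\phi=(\delta^{-2}\partial_z\Phi-\nabla\zeta\cdot\nabla\Phi)|_{z=\zeta},\qquad
B(\phi)=\frac12|\nabla\phi|^2-\frac{(\Lambda\phi+\nabla\zeta\cdot\nabla\phi)^2}{2(\delta^{-2}+|\nabla\zeta|^2)}.
\]
The map $z\mapsto(-1)^\ell z/h_\ell$ turns layer $\ell$ into such a layer, with data $(\zeta_\ell,b_\ell,\delta_\ell)$ and depth $H_\ell$, where
\[
\zeta_\ell=(-1)^\ell\zeta/h_\ell,\qquad b_1=0,\qquad b_2=b/h_2,\qquad H_\ell=1+\zeta_\ell-b_\ell.
\]
A subscript $\ell$ refers to these data. (The Dirichlet-to-Neumann maps of~\cite{DI2} are $h_\ell\Lambda_\ell$.) The full model is
\begin{equation}\label{full}
\partial_t\zeta_\ell-\Lambda_\ell\phi_\ell=0\quad(\ell=1,2),\qquad
\sum_\ell(-1)^\ell\rho_\ell\bigl(\partial_t\phi_\ell+B_\ell(\phi_\ell)\bigr)+\zeta=0.
\end{equation}

For the Kakinuma model, let $y=z+1-b_\ell\in(0,H_\ell)$, and let $p_{\ell,i}$ be the exponents of layer $\ell$. To $\bm\phi_\ell=(\phi_{\ell,i})_i$ we associate
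\[
\Phi_\ell=\sum_iy^{p_{\ell,i}}\phi_{\ell,i},\qquad
\grad\Phi_\ell=(\nabla\Phi_\ell-\partial_y\Phi_\ell\nabla b_\ell,\ \delta_\ell^{-1}\partial_y\Phi_\ell),
\]
where $\nabla$ is taken at fixed $y$; likewise $\Psi_\ell$ is associated with $\bm\psi_\ell$. Define a vector $\bm l_\ell$ and a matrix of differential operators $L_\ell$ by
\[
\bm l_\ell=(H_\ell^{p_{\ell,i}})_i,\qquad
(L_\ell\bm\phi_\ell,\bm\psi_\ell)=\int_{\R^n}\!\int_0^{H_\ell}\grad\Phi_\ell\cdot\grad\Psi_\ell\dd y\dd x.
\]
Integrating in $y$ gives the explicit operators of~\cite{DI2}. The model is
\begin{equation}\label{kak}
\begin{cases}
\bm l_\ell\,\partial_t\zeta_\ell-L_\ell\bm\phi_\ell=\bm0\qquad(\ell=1,2),\\[.5ex]
\sum_\ell(-1)^\ell\rho_\ell\bigl(\partial_t\Phi_\ell+\frac12|\grad\Phi_\ell|^2\bigr)\big|_{y=H_\ell}+\zeta=0.
\end{cases}
\end{equation}
For its solutions we write $\phi_\ell=\bm l_\ell\cdot\bm\phi_\ell$. They satisfy the compatibility conditions
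\begin{equation}\label{compat}
h_\ell L_\ell\bm\phi_\ell=(-1)^\ell\lambda\,\bm l_\ell\quad(\ell=1,2)\qquad\text{for some scalar function }\lambda.
\end{equation}

\subsection{Hamiltonians and the stability condition}
In both models the canonical variables are $\zeta$ and $\phi=\rho_2\phi_2-\rho_1\phi_1$, and the Hamiltonian is
\[
\frac12\|\zeta\|_0^2+\frac12\sum_\ell\rho_\ell h_\ell\int_{\R^n}\!\int_0^{H_\ell}|\grad\Phi_\ell|^2\dd y\dd x.
\]
For $\mathscr H^\IW(\zeta,\phi)$ the potentials solve~\eqref{laplace} with $h_1\Lambda_1\phi_1+h_2\Lambda_2\phi_2=0$. For $\mathscr H^\K(\zeta,\phi)$ they are polynomials satisfying~\eqref{compat}.

Let $\bm u_\ell$ be the horizontal part of $\grad\Phi_\ell|_{y=H_\ell}$, and put
\begin{gather*}
a=1+\sum_\ell\frac{\rho_\ell}{h_\ell}\,\partial_y\Bigl(\partial_t\Phi_\ell+\frac12|\grad\Phi_\ell|^2\Bigr)\Big|_{y=H_\ell},\qquad
\mathfrak s=a-\frac{\rho_1\rho_2|\bm u_1-\bm u_2|^2}{\rho_1h_2H_2\alpha_2+\rho_2h_1H_1\alpha_1},\\
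\alpha_\ell=\min\Bigl\{\int_0^1q^2\dd y\ ;\ q\in\operatorname{span}\{y^{p_{\ell,i}}\}_i,\ q(1)=1\Bigr\}.
\end{gather*}
If $\Gamma$ is the Gram matrix of these monomials, then $\alpha_\ell=(\bm1\cdot\Gamma^{-1}\bm1)^{-1}$, which is the quotient of determinants in~\cite{DI2}. The stability condition asks for a positive lower bound on $\mathfrak s$. The derivatives $\partial_t\bm\phi_\ell'$ in $a$ are determined by the data at the same time; see the proof of Lemma~\ref{time}. Finally, let
\[
E_m=\|\zeta\|_m^2+\sum_\ell\rho_\ell h_\ell\bigl(\|\nabla\bm\phi_\ell\|_m^2+\delta_\ell^{-2}\|\bm\phi_\ell'\|_m^2\bigr).
\]

\begin{theorem}[{\cite[Theorem 2.1]{DI1}}]\label{local}
Fix the parameters and $c,M>0$. There is $T>0$, depending on all of them, with the following property. If $\|b\|_{W^{m+2,\infty}}\le M$ and the initial data satisfy~\eqref{compat}, $E_m\le M$, and $H_1,H_2,\mathfrak s\ge c$, then~\eqref{kak} has a unique solution with
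\begin{equation}\label{class}
\zeta,\ \nabla\bm\phi_\ell,\ \bm\phi_\ell'\in C([0,T];H^m)\cap C^1([0,T];H^{m-1}).
\end{equation}
\end{theorem}

Here and below, adding a function of time to $(\phi_{1,0},\phi_{2,0})$ in the direction $(\rho_2,\rho_1)$ is not regarded as changing the solution.

\section{The main results}\label{S3}
The constants $T,C$ below depend only on $n$, $m$, the exponents, and the positive constants $c,M,M_0,h_{\min}$ in the hypotheses. We will use the condition
\begin{equation}\label{layer}
\|\zeta_\ell\|_m+\|b_\ell\|_{W^{m,\infty}}\le M,\qquad H_\ell\ge c\qquad(\ell=1,2).
\end{equation}

\begin{theorem}[Uniform existence]\label{uniform}
Let $h_1,h_2\ge h_{\min}$ and
\begin{equation}\label{bottom}
\|b_2\|_{W^{m+1,\infty}}+\delta_2\|b_2\|_{W^{m+2,\infty}}\le M_0.
\end{equation}
If the initial data satisfy~\eqref{compat}, $E_m\le M_0$, and $H_1,H_2,\mathfrak s\ge c$, then~\eqref{kak} has a unique solution of class~\eqref{class} on $[0,T]$. It satisfies $E_m\le C$ and $H_1,H_2,\mathfrak s\ge c/2$.
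\end{theorem}

\begin{proposition}[Initial data]\label{data}
Assume~\eqref{layer}. Each $\phi\in\mathring H^m$ determines $(\bm\phi_1,\bm\phi_2)$ satisfying~\eqref{compat} and $\rho_2\bm l_2\cdot\bm\phi_2-\rho_1\bm l_1\cdot\bm\phi_1=\phi$, uniquely up to a constant as above. Moreover,
\[
\sum_\ell\rho_\ell h_\ell\bigl(\|\nabla\bm\phi_\ell\|_{m-1}^2+\delta_\ell^{-2}\|\bm\phi_\ell'\|_{m-1}^2\bigr)\le C\|\nabla\phi\|_{m-1}^2.
\]
\end{proposition}

\begin{theorem}[Consistency]\label{consistency}
Assume {\rm(H1)} or {\rm(H2)}, $m\ge4N+4$, and~\eqref{layer} at all times; \eqref{param} is not needed. Consider either of the following.
\begin{enumerate}
\item[\rm(i)] $(\zeta,\bm\phi_1,\bm\phi_2)$ solves~\eqref{kak}, $\phi_\ell=\bm l_\ell\cdot\bm\phi_\ell$, and $\mathfrak r_1,\mathfrak r_2,\mathfrak r_0$ are the left-hand sides of~\eqref{full}.
\item[\rm(ii)] $(\zeta,\phi_1,\phi_2)$ solves~\eqref{full}, $\bm\phi_\ell$ is defined by $\bm l_\ell\cdot\bm\phi_\ell=\phi_\ell$ and $L_\ell\bm\phi_\ell\parallel\bm l_\ell$, and $\mathfrak r_1,\mathfrak r_2,\mathfrak r_0$ are the left-hand sides of~\eqref{kak}.
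\end{enumerate}
Then, for $\ell=1,2$,
\[
\|\mathfrak r_\ell\|_{m-4N-4}\le C\delta_\ell^{4N+2}\|\nabla\phi_\ell\|_{m-1},\qquad
\|\mathfrak r_0\|_{m-4N-4}\le C\sum_\ell\rho_\ell\delta_\ell^{4N+2}\|\nabla\phi_\ell\|_{m-1}^2.
\]
\end{theorem}

\begin{theorem}[Full justification]\label{justification}
Assume {\rm(H1)} or {\rm(H2)}, $m>\frac n2+4N+4$, $h_1,h_2\ge h_{\min}$, and $\|b_2\|_{W^{m+2,\infty}}\le M$. Let $(\zeta^\IW,\phi_1^\IW,\phi_2^\IW)\in C([0,T^\IW];H^{m+1}\times\mathring H^{m+1}\times\mathring H^{m+1})$ solve~\eqref{full}, with
\[
\|\zeta^\IW\|_{m+1}^2+\sum_\ell\rho_\ell h_\ell\|\nabla\phi_\ell^\IW\|_m^2\le M,\qquad H_1^\IW,H_2^\IW\ge c.
\]
Construct data for~\eqref{kak} from its initial canonical variables by Proposition~\ref{data}, and suppose that they satisfy $\mathfrak s\ge c$. Then the solution $(\zeta^\K,\bm\phi_1^\K,\bm\phi_2^\K)$ exists on $[0,T]$, and for $t\le\min\{T,T^\IW\}$
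\[
\|\zeta^\K-\zeta^\IW\|_{m-4N-3}+\sum_\ell\sqrt{\rho_\ell h_\ell}\,\|\nabla\phi_\ell^\K-\nabla\phi_\ell^\IW\|_{m-4N-4}\le C\varepsilon.
\]
\end{theorem}

\begin{theorem}[Hamiltonians]\label{hamiltonian}
Assume {\rm(H1)} or {\rm(H2)}, $m\ge4N+4$, and~\eqref{layer}. Then
\[
0\le\mathscr H^\K(\zeta,\phi)-\mathscr H^\IW(\zeta,\phi)\le C\varepsilon\|\nabla\phi\|_{2N+1}^2\le C\varepsilon\|\nabla\phi\|_{4N+2}\|\nabla\phi\|_0.
\]
\end{theorem}

These statements contain Theorems 3.1, 3.5, 3.6, 3.9, 3.10 and Proposition 3.4 of~\cite{DI2}. Both Sobolev indices in the error bound of Theorem~\ref{justification} are one higher than there.

\section{Galerkin approximation; proof of Theorem~\ref{consistency}}\label{S4}
\subsection{Elliptic problems on the strip}
\begin{lemma}\label{regularity}
Let $Y\subset L^2(\Omega)^d$ be a closed subspace invariant under translations in $x$. Let $\mathcal P(x,s)\ge c$ be a symmetric matrix, bounded in $\mathcal M^{m-1}$ uniformly in $s$. For $F\in L^2(\Omega)^d$ define $\mathcal GF\in Y$ by $\mathcal P\mathcal GF-F\perp Y$. Then $\|\mathcal GF\|_k\lesssim\|F\|_k$ for all integers $|k|\le m-1$, uniformly in $Y$.
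\end{lemma}

\begin{proof}
The case $k=0$ is the Lax--Milgram lemma. Mollifying $\mathcal P$ in $x$ preserves the hypotheses and approximates $\mathcal P$ uniformly, so we may assume that all its $x$-derivatives are bounded. Difference quotients then show that $\mathcal G$ preserves $L^2((0,1);H^k)$ for $k\ge1$, and that
\[
\partial_j\mathcal GF=\mathcal G\bigl(\partial_jF-(\partial_j\mathcal P)\mathcal GF\bigr).
\]
As $m-1-\frac n2\ge\frac12$, the bound for $k-1$ and~\eqref{product} give $\|\mathcal GF\|_k\lesssim\|F\|_k+\|\mathcal GF\|_{k-1/4}$. Interpolation with the case $k=0$ absorbs the last term. Since $\mathcal G$ is symmetric, negative $k$ follow by duality.
\end{proof}

Fix one layer satisfying~\eqref{layer}, and drop the index $\ell$. For a potential $\Phi$ put
\[
V(x,s)=\Phi|_{z=-1+b+sH},\qquad\nabla_\delta V=(\nabla V,\delta^{-1}\partial_sV),\qquad\sigma=\nabla b+s\nabla H.
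\]
The Dirichlet form of the layer becomes
\[
\mathfrak a(V,W)=(\mathcal P\nabla_\delta V,\nabla_\delta W),\qquad
\mathcal P=\begin{pmatrix}HI&-\delta\sigma\\-\delta\sigma^{\mathrm T}&H^{-1}(1+\delta^2|\sigma|^2)\end{pmatrix},
\]
and $\mathcal P$ satisfies the hypotheses of Lemma~\ref{regularity} uniformly.

Let $X=\{V\,;\,\nabla_\delta V\in L^2(\Omega)\}$, and let $X^N$ be the subspace of functions $\sum_is^{p_i}v_i(x)$. Through $v_i=H^{p_i}\phi_i$, this is the space of Kakinuma potentials. Put $D\bm\phi=(\nabla\bm\phi,\delta^{-1}\bm\phi')$. The coefficients of a polynomial are linear combinations of its moments, so
\begin{equation}\label{moments}
D\bm\phi=\int_0^1\mathcal T\,\nabla_\delta V\dd s\qquad(V\in X^N)
\end{equation}
for a matrix $\mathcal T$ that is bounded in $\mathcal M^{m-1}$ and depends smoothly on $(s,H,\delta\nabla H)$.

Let $V_\phi\in X$ and $V_\phi^N\in X^N$ minimize $\mathfrak a(V,V)$ under the condition $V|_{s=1}=\phi$. The gradient of each is $(I-\mathcal G\mathcal P)(\nabla\phi,0)$, where $Y$ consists of the gradients $\nabla_\delta W$ of the elements of $X$, respectively $X^N$, that vanish at $s=1$. These spaces are closed by Poincar\'e's inequality in $s$. Hence
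\begin{equation}\label{extension}
\|\nabla_\delta V_\phi\|_k+\|\nabla_\delta V_\phi^N\|_k\lesssim\|\nabla\phi\|_k\qquad(|k|\le m-1).
\end{equation}
The function $V_\phi$ is the flattened solution of~\eqref{laplace}. The Euler--Lagrange equation for $V_\phi^N$ says that $L\bm\phi$ annihilates every $\bm\psi$ with $\bm l\cdot\bm\psi=0$. Thus $L\bm\phi=(\Lambda^N\phi)\,\bm l$ for a scalar function $\Lambda^N\phi$. For test functions $W$ in $X$ and in $X^N$, respectively,
\begin{equation}\label{green}
(\Lambda\phi,W|_{s=1})=\mathfrak a(V_\phi,W),\qquad(\Lambda^N\phi,W|_{s=1})=\mathfrak a(V_\phi^N,W).
\end{equation}
Taking $W$ independent of $s$ gives $\|\Lambda\phi\|_{m-2}\lesssim\|\nabla\phi\|_{m-1}$.

\subsection{The error in one layer}
In this subsection $m\ge4N+4$ and the layer satisfies (H1) or (H2). The upper layer is always of type (H1).

\begin{lemma}\label{taylor}
Let $V=V_\phi$ with $\|\nabla_\delta V\|_{2N+1}<\infty$. There is $W\in X^N$ with $W|_{s=1}=\phi$ such that, for $2N+2-m\le k\le m-1$ and $j=k-2N-1$,
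\[
\|\nabla_\delta(V-W)\|_j+\delta^{-1}\|\partial_s(V-W)|_{s=1}\|_j\lesssim\delta^{2N+1}\|\nabla_\delta V\|_k.
\]
\end{lemma}

\begin{proof}
Normalize $\|\nabla_\delta V\|_k=1$. Let $f_q$ be $\partial_z^q\Phi$ in flattened coordinates. Then $\partial_s^qV=H^qf_q$, and $\nabla\partial_z^q\Phi$ becomes $\nabla f_q-\sigma f_{q+1}$. Laplace's equation for $\partial_z^q\Phi$ reads
\[
(1+\delta^2|\sigma|^2)f_{q+2}=-\delta^2\bigl\{\nabla\cdot(\nabla f_q-\sigma f_{q+1})-\sigma\cdot\nabla f_{q+1}\bigr\},
\]
so that
\begin{equation}\label{recursion}
\|f_{q+2}\|_{i-1}\lesssim\delta^2(\|\nabla f_q\|_i+\|f_{q+1}\|_i)\qquad(2-m\le i\le m-1).
\end{equation}
Starting from $\|\nabla f_0\|_k\le1$ and $\|f_1\|_k\lesssim\delta$, and taking $i=k-q$, we obtain
\begin{equation}\label{all}
\|f_q\|_{k+1-q}\lesssim\delta^q\qquad(1\le q\le2N+2).
\end{equation}
The odd derivatives are smaller. Integrating the equation for $V$ from the bottom, where the flux vanishes, gives
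\[
(\delta^{-2}+|\sigma|^2)f_1=\sigma\cdot\nabla V-\nabla\cdot\int_0^sH(\nabla V-\sigma f_1)\dd s'.
\]
Hence $\|f_1\|_{k-1}\lesssim\delta^2$. Now \eqref{recursion} with $i=k-q-1$ and~\eqref{all} yield, by induction, $\|f_q\|_{k-q}\lesssim\delta^{q+1}$ for odd $q\le2N+1$. In particular,
\begin{equation}\label{top}
\|\partial_s^{2N+1}V\|_{j+1}\lesssim\delta^{2N+1},\qquad
\|\partial_s^{2N+1}V\|_j+\|\partial_s^{2N+2}V\|_j\lesssim\delta^{2N+2}.
\end{equation}
Consider the Taylor remainder at the bottom,
\[
R=\int_0^s\frac{(s-s')^{2N}}{(2N)!}\,\partial_s^{2N+1}V(\cdot,s')\dd s',
\]
and put $W=V-R+R|_{s=1}$. This is a polynomial of degree at most $2N$ with trace $\phi$. Under (H1) it is even, because $\Phi$ extends by even reflection across the flat bottom. Since $V-W=R-R|_{s=1}$, the estimate follows from~\eqref{top}, the trace term being bounded by $\delta^{-1}(\|\partial_sR\|_j+\|\partial_s^2R\|_j)$.
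\end{proof}

The polynomial $V_\phi^N-W$ has zero trace, and $V_\phi^N-V_\phi$ is $\mathfrak a$-orthogonal to all such polynomials. Therefore $\nabla_\delta(V_\phi^N-W)=\mathcal G\mathcal P\nabla_\delta(V_\phi-W)$, with the operator $\mathcal G$ of the polynomial problem. On polynomials, the value at $s=1$ is controlled by the $L^2(0,1)$ norm. Lemmas~\ref{regularity} and~\ref{taylor} and~\eqref{extension} thus give, for the same $k$ and $j$,
\begin{equation}\label{cea}
\|\nabla_\delta(V_\phi^N-V_\phi)\|_j+\delta^{-1}\|w^N-w\|_j\lesssim\delta^{2N+1}\|\nabla\phi\|_k.
\end{equation}
Here $w=H^{-1}\partial_sV_\phi|_{s=1}$, and $w^N$ is defined in the same way from $V_\phi^N$. To treat Bernoulli's equation, put
\[
\mathcal B(\omega,\lambda)=\tfrac12|\nabla\phi-\omega\nabla\zeta|^2+\tfrac12\delta^{-2}\omega^2-\omega\lambda.
\]

\begin{lemma}\label{square}
If $\phi\in\mathring H^m$, then $(\Lambda^N-\Lambda)\phi=\nabla\cdot\bm f$ for some $\bm f$, and
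\begin{align*}
\|\bm f\|_{m-4N-3}&\lesssim\delta^{4N+2}\|\nabla\phi\|_{m-1},\\
\|\mathcal B(w^N,\Lambda\phi)-B(\phi)\|_{m-4N-3}&\lesssim\delta^{4N+2}\|\nabla\phi\|_{m-1}^2.
\end{align*}
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\R^n)$. By~\eqref{green}, and because $V_\psi$ is $\mathfrak a$-orthogonal to functions with zero trace,
\[
((\Lambda^N-\Lambda)\phi,\psi)=\mathfrak a(V_\phi^N-V_\phi,V_\psi^N)=\mathfrak a(V_\phi^N-V_\phi,\ V_\psi^N-V_\psi).
\]
Apply~\eqref{cea} to $\phi$ with $j=m-2N-2$, and to $\psi$ with the opposite index. The right-hand side is then bounded by $C\delta^{4N+2}\|\nabla\phi\|_{m-1}\|\nabla\psi\|_{4N+3-m}$, and duality provides $\bm f$.

Next, $\Lambda\phi=\delta^{-2}w-\nabla\zeta\cdot(\nabla\phi-w\nabla\zeta)$. This says that the quadratic polynomial $\mathcal B(\cdot,\Lambda\phi)$ has its minimum at $w$. The minimum value is $B(\phi)$, so
\[
\mathcal B(w^N,\Lambda\phi)-B(\phi)=\tfrac12(1+\delta^2|\nabla\zeta|^2)\bigl(\delta^{-1}(w^N-w)\bigr)^2.
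\]
We conclude by~\eqref{cea} with $j=m-2N-2$ and by~\eqref{product}, since $2j-(m-4N-3)=m-1>\frac n2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{consistency}]
In both cases $\bm\phi_\ell$ corresponds to $V^N_{\phi_\ell}$, and the chain rule gives
\[
\bigl(\partial_t\Phi_\ell+\tfrac12|\grad\Phi_\ell|^2\bigr)\big|_{y=H_\ell}=\partial_t\phi_\ell+\mathcal B_\ell(w_\ell^N,\partial_t\zeta_\ell).
\]
In case (ii) we have $\partial_t\zeta_\ell=\Lambda_\ell\phi_\ell$, whence
\[
\mathfrak r_\ell=\bm l_\ell(\Lambda_\ell-\Lambda_\ell^N)\phi_\ell,\qquad
\mathfrak r_0=\sum_\ell(-1)^\ell\rho_\ell\bigl(\mathcal B_\ell(w_\ell^N,\Lambda_\ell\phi_\ell)-B_\ell(\phi_\ell)\bigr).
\]
In case (i) we have $\partial_t\zeta_\ell=\Lambda_\ell^N\phi_\ell$. Then $\mathfrak r_\ell=(\Lambda_\ell^N-\Lambda_\ell)\phi_\ell$, and $\mathfrak r_0$ is minus the preceding sum plus $\sum_\ell(-1)^\ell\rho_\ell w_\ell^N\mathfrak r_\ell$. Since $\|w_\ell^N\|_{m-1}\lesssim\|\nabla\phi_\ell\|_{m-1}$ by~\eqref{extension}, Lemma~\ref{square} gives all the estimates.
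\end{proof}

\section{The coupled elliptic problem and time derivatives}\label{S5}
\subsection{A compact form of the model}
From now on we multiply $\Phi_\ell$, $\bm\phi_\ell$, and $\phi_\ell$ by $\sqrt{\rho_\ell h_\ell}$ and keep their names. The quantities $\phi$, $\bm u_\ell$, and $a$ are unchanged. Put
\[
\kappa_\ell=(-1)^\ell\sqrt{\rho_\ell/h_\ell},\qquad\bm\phi=(\bm\phi_1,\bm\phi_2),\qquad\bm l=(\kappa_1\bm l_1,\kappa_2\bm l_2),
\]
so that $\kappa_1^2+\kappa_2^2=1$ and $\phi=\bm l\cdot\bm\phi$. Let $g=D\bm\phi=(\nabla\bm\phi_\ell,\delta_\ell^{-1}\bm\phi_\ell')_{\ell=1,2}$, and define a symmetric matrix $A=A(x,\zeta)$ by
\[
Ag\cdot g=\sum_\ell\int_0^{H_\ell}|\grad\Phi_\ell|^2\dd y.
\]
A subscript $\zeta$ denotes the derivative in $\zeta$, and $D^*$ is the adjoint of $D$. The model~\eqref{kak} becomes
\begin{equation}\label{compact}
\bm l\,\partial_t\zeta=D^*Ag,\qquad\bm l\cdot\partial_t\bm\phi+\zeta+\tfrac12A_\zeta g\cdot g=0,
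\end{equation}
the conditions~\eqref{compat} become $D^*Ag=\lambda\bm l$, and
\[
a=1+\bm l_\zeta\cdot\partial_t\bm\phi+\tfrac12A_{\zeta\zeta}\,g\cdot g.
\]
For $U=(\zeta,\bm\phi)$ we write $[U]_k^2=\|\zeta\|_k^2+\|D\bm\phi\|_k^2$. Thus $[U]_m^2=E_m$.

Let $\bm e$ be the constant vector obtained from $\bm l$ by setting the primed components to zero. Then $\bm e\cdot\bm l=1$, so $\lambda=\bm e\cdot D^*Ag$. The following facts are immediate.
\begin{itemize}
\item $\|\bm e\cdot D^*F\|_{k-1}\lesssim\|F\|_k$ and $\|\bm\phi'\|_{k+1}\lesssim\|D\bm\phi\|_k$.
\item A vector $\bm f$ with only primed components equals $D^*F$ for some $F$ with $\|F\|_k\le\|\bm f\|_k$.
\item $\bm l-\bm e$ has only primed components, and so do all derivatives and differences of $\bm l$.
\end{itemize}

\begin{lemma}\label{elliptic}
Assume~\eqref{layer}, and let $F,\nabla f\in H^k$ with $0\le k\le m-1$. The problem
\[
D^*(AD\bm\varphi-F)=\mu\bm l,\qquad\bm l\cdot\bm\varphi=f,
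\]
with unknowns $\bm\varphi$ and a scalar function $\mu$, has a solution with $D\bm\varphi\in L^2$. The field $D\bm\varphi$ is unique, and $\|D\bm\varphi\|_k\lesssim\|F\|_k+\|\nabla f\|_k$.
\end{lemma}

\begin{proof}
The first equation says that $(AD\bm\varphi-F,D\bm\psi)=0$ whenever $\bm l\cdot\bm\psi=0$; for the converse, test with $\bm\psi-(\bm l\cdot\bm\psi)\bm e$. Flatten both layers. The unknown becomes a pair $V\in X_1^N\times X_2^N$ with $\kappa\cdot V|_{s=1}=f$, where $\kappa=(\kappa_1,\kappa_2)$. The pair $\kappa f$ satisfies this condition.

Let $Y$ be the space of gradients of the pairs $W$ with $\kappa\cdot W|_{s=1}=0$. By Poincar\'e's inequality in $s$, such a pair is the sum of an element of $H^1(\Omega)^2$ and of $(-\kappa_2,\kappa_1)\chi(x)$ with $\chi\in\mathring H^1$. Consequently $Y$ is closed, and pairs with bounded support give a dense subset of it. With $\mathcal P=\operatorname{diag}(\mathcal P_1,\mathcal P_2)$, and by~\eqref{moments}, the problem is equivalent to
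\begin{equation}\label{formula}
\nabla_\delta V=(I-\mathcal G\mathcal P)\nabla_\delta(\kappa f)+\mathcal G\mathcal T^{\mathrm T}F.
\end{equation}
Lemma~\ref{regularity} and~\eqref{moments} give the estimate.
\end{proof}

Proposition~\ref{data} is the case $F=0$, $f=\phi$, $k=m-1$.

\subsection{Comparison with an approximate solution}\label{setting}
In this subsection and in Section~\ref{S6}, we assume $h_\ell\ge h_{\min}$ and~\eqref{bottom}. Then $\bm l$ and $A$ are polynomials in $\zeta$ with coefficients bounded in $W^{m+1,\infty}$, since $b$ enters only through $b_2$ and $\delta_2\nabla b_2$.

Let $U$ be a solution of class~\eqref{class} on $[0,T_0]$, with $[U]_m\le M$ and $H_\ell\ge c$. We compare it with a function $\tilde U$ that satisfies~\eqref{compact} up to two scalar residuals:
\begin{equation}\label{approx}
\tilde{\bm l}\,(\partial_t\tilde\zeta-r)=D^*\tilde A\tilde g,\qquad
\tilde{\bm l}\cdot\partial_t\tilde{\bm\phi}+\tilde\zeta+\tfrac12\tilde A_\zeta\tilde g\cdot\tilde g=r_0.
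\end{equation}
A tilde marks a quantity evaluated on $\tilde U$, and a dot marks a difference, as in $\dot U=U-\tilde U$ or $\dot A=A-\tilde A$. We treat two cases together:
\begin{enumerate}
\item[(a)] $k=m$, $\tilde U=0$, and $r=r_0=0$;
\item[(b)] $1\le k\le m-1$, $\tilde U$ is of class~\eqref{class}, and $[\tilde U]_m+[\partial_t\tilde U]_{m-1}\le M$.
\end{enumerate}
In either case put $\mathcal N=[\dot U]_k+\|r\|_k+\|r_0\|_{k+1}$.

\begin{lemma}\label{chain}
Let $P(x,Z)$ be a polynomial in $Z$ with coefficients bounded in $W^{m+1,\infty}$, and let $Z,\tilde Z$ be bounded in $H^m$. Suppose that $1\le k\le m-1$, or that $k=m$ and $\tilde Z=0$. Then, for $|\beta|=k$,
\[
\|P(Z)-P(\tilde Z)\|_k+\bigl\|\partial^\beta\bigl(P(Z)-P(\tilde Z)\bigr)-P_Z(Z)\partial^\beta\dot Z\bigr\|_1\lesssim\|\dot Z\|_k.
\]
\end{lemma}

\begin{proof}
The difference $P(Z)-P(\tilde Z)$ is $\dot Z$ times a bounded element of $\mathcal M^m$, which gives the first bound. Write $\partial^\beta=\partial^\gamma\partial_i$ and
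\[
\partial_i\bigl(P(Z)-P(\tilde Z)\bigr)=P_Z(Z)\partial_i\dot Z+\bigl(P_Z(Z)-P_Z(\tilde Z)\bigr)\partial_i\tilde Z+\bigl(P_{x_i}(Z)-P_{x_i}(\tilde Z)\bigr).
\]
The last two terms are $O(\|\dot Z\|_k)$ in $H^k$. Apply $\partial^\gamma$, and use~\eqref{commutator} with $j=1$ on the first term.
\end{proof}

\begin{lemma}\label{time}
We have $[\partial_t\dot U]_{k-1}\lesssim\mathcal N$. Moreover, $\zeta$, $g$, and $a$ are bounded and Lipschitz in $(x,t)$, and $\delta_\ell^{-2}\bm\phi_\ell'$ is bounded, all uniformly in the parameters.
\end{lemma}

\begin{proof}
We have $\partial_t\zeta=\lambda$, which is bounded in $H^{m-1}$, and $\partial_t\dot\zeta=\dot\lambda-r$ with $\|\dot\lambda\|_{k-1}\lesssim[\dot U]_k$. Subtract the relations $D^*Ag=\lambda\bm l$ and $D^*\tilde A\tilde g=\tilde\lambda\tilde{\bm l}$, and differentiate in time. Together with the difference of the Bernoulli equations, this gives
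\begin{gather*}
D^*\bigl(AD\partial_t\dot{\bm\phi}+(\partial_tA)\dot g+\partial_t(\dot A\tilde g)\bigr)=(\partial_t\dot\lambda)\bm l+\dot\lambda\,\partial_t\bm l+\partial_t(\tilde\lambda\dot{\bm l}),\\
\bm l\cdot\partial_t\dot{\bm\phi}=-\dot{\bm l}\cdot\partial_t\tilde{\bm\phi}-\dot\zeta-\tfrac12(A_\zeta g\cdot g-\tilde A_\zeta\tilde g\cdot\tilde g)-r_0.
\end{gather*}
The last right-hand side is $O(\mathcal N)$ in $H^k$, since it involves only the primed components of $\partial_t\tilde{\bm\phi}$.

The terms $(\partial_tA)\dot g$, $\partial_t(\dot A\tilde g)$, $\dot\lambda\partial_t\bm l$, and $\partial_t(\tilde\lambda\dot{\bm l})$ are $O(\mathcal N)$ in $H^{k-1}$. Indeed, with one exception they are sums of products of a dotted factor of that size with factors bounded in $\mathcal M^{m-1}$. The exception is $(\partial_t\tilde\lambda)\dot{\bm l}$, which occurs only in case (b); there $\partial_t\tilde\lambda$ is bounded in $H^{m-2}$ and $\|\dot{\bm l}\|_k\lesssim\mathcal N$, so~\eqref{product} applies. The last two of the four terms have only primed components, hence are of the form $D^*F$. Lemma~\ref{elliptic}, with $\mu=\partial_t\dot\lambda$, now gives the first assertion.

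Case (a) shows that $[\partial_tU]_{m-1}\lesssim1$. Next apply case (b) with $\tilde U=U(\cdot+\tau)$ and $k=m-1$. It gives $\|\partial_t\dot{\bm\phi}'\|_{m-1}\lesssim[\dot U]_{m-1}\lesssim|\tau|$. Thus $(\zeta,g,\partial_t\bm\phi')$ is bounded in $H^m$ and Lipschitz in time with values in $H^{m-1}$. The Lipschitz bounds follow by Sobolev embedding.

Finally, the primed components of $L_\ell\bm\phi_\ell=\kappa_\ell\lambda\bm l_\ell$ read $\delta_\ell^{-2}\Gamma_\ell\bm\phi_\ell'=O(|\lambda|+|g|+|\nabla g|)$. Here $\Gamma_\ell$ is the Gram matrix of $(\partial_yy^{p_{\ell,i}})_{i\ge1}$ in $L^2(0,H_\ell)$, which is uniformly positive.
\end{proof}

Except for the Lipschitz bounds in time, this proof works at a fixed time. In particular, the spatial bounds at $t=0$ depend on $[U(0)]_m$ and not on $M$.

\section{A stability estimate; proof of Theorem~\ref{uniform}}\label{S6}
We first interpret the stability condition. Put
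\[
\nu_\ell=\frac{\kappa_\ell^2}{\alpha_\ell H_\ell},\qquad\bm v=\frac{\nu_1\bm u_1+\nu_2\bm u_2}{\nu_1+\nu_2}.
\]
Then
\begin{equation}\label{variance}
\sum_\ell\nu_\ell|\bm u_\ell-\bm v|^2=\frac{\nu_1\nu_2}{\nu_1+\nu_2}|\bm u_1-\bm u_2|^2=a-\mathfrak s.
\end{equation}
The sum $\nu_1+\nu_2$ is bounded above and below. Also $\kappa_\ell\bm u_\ell$ is $(-1)^\ell h_\ell^{-1}$ times the horizontal part of the normalized $\grad\Phi_\ell|_{y=H_\ell}$. By Lemma~\ref{time}, $\bm v$ and $\mathfrak s$ are therefore uniformly bounded and Lipschitz in $(x,t)$.

\begin{proposition}\label{stability}
In the setting of Section~\ref{setting}, suppose that $[U(0)]_m^2\le M_0$ and $\mathfrak s|_{t=0}\ge c$. There are a constant $C_0\ge1$ independent of $M$, and constants $C_1,T_1>0$ depending on $M$, such that for $t\le\min\{T_0,T_1\}$
\[
[\dot U(t)]_k\le C_0[\dot U(0)]_k+C_1\sup_{[0,t]}\bigl(\|r\|_k+\|r_0\|_{k+1}\bigr).
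\]
\end{proposition}

\begin{proof}
\emph{Step 1: the differentiated equations.}
Let $|\beta|=k$, $(\xi,\bm\psi)=\partial^\beta\dot U$, $\eta=D\bm\psi$, and
\[
Q(\xi,\eta)=\tfrac12a\xi^2+\xi A_\zeta g\cdot\eta+\tfrac12A\eta\cdot\eta.
\]
We claim that
\begin{gather}
\bm l\,\partial_t\xi-D^*Q_\eta=\bm f+D^*F,\qquad\bm l\cdot\partial_t\bm\psi+Q_\xi=f_0,\label{linear}\\
\|\bm f\|_0+\|F\|_1+\|f_0\|_1+\|\partial_t\bm\psi\|_0+\|\partial_t(\xi,\eta)\|_{-1}\lesssim\mathcal N.\label{remainders}
\end{gather}
The bounds on the time derivatives come from Lemma~\ref{time}, as $k\ge1$. The first equations of~\eqref{compact} and~\eqref{approx} give
\[
\bm l\,\partial_t\dot\zeta+\dot{\bm l}\,\partial_t\tilde\zeta+r\tilde{\bm l}=D^*(Ag-\tilde A\tilde g).
\]
Apply $\partial^\beta$, using~\eqref{commutator} on the left and Lemma~\ref{chain} on the right. Bernoulli's equation has the form $\bm e\cdot\partial_t\bm\phi+P(Z)=0$ with $Z=(\zeta,g,\partial_t\bm\phi')$, and $\|\dot Z\|_k\lesssim\mathcal N$ by Lemma~\ref{time}. Lemma~\ref{chain} applies again and proves the claim.

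By Friedrichs' lemma, the commutator of a mollifier in $x$ with a Lipschitz function is uniformly bounded from $H^{-1}$ to $L^2$ and from $L^2$ to $H^1$. So the mollification of $(\xi,\bm\psi)$ also satisfies \eqref{linear}--\eqref{remainders}. We may therefore compute with smooth functions, and remove the mollifier after integrating in time.

\emph{Step 2: the energy identity.}
Freeze $\bm v$ at $t=0$, and put
\[
\mathsf T=\partial_t+\bm v\cdot\nabla,\qquad
\mathscr E_\beta=\int_{\R^n}\bigl\{Q(\xi,\eta)-\xi\,\bm l\cdot(\bm v\cdot\nabla)\bm\psi\bigr\}\dd x.
\]
Test the second equation of~\eqref{linear} with $\mathsf T\xi$ and the first with $\mathsf T\bm\psi$, and subtract:
\begin{multline*}
(Q_\xi,\mathsf T\xi)+(Q_\eta,D\mathsf T\bm\psi)
+\int\bigl\{(\bm v\cdot\nabla\xi)\,\bm l\cdot\partial_t\bm\psi-\partial_t\xi\ \bm l\cdot(\bm v\cdot\nabla)\bm\psi\bigr\}\dd x\\
=(f_0,\mathsf T\xi)-(\bm f,\mathsf T\bm\psi)-(F,D\mathsf T\bm\psi).
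\end{multline*}
We have $D\mathsf T\bm\psi=\mathsf T\eta+O(|\eta|)$. By~\eqref{remainders}, the right-hand side is $O(\mathcal N^2)$. Since $\bm v$ and the coefficients of $Q$ are Lipschitz, the first two terms on the left equal $\frac{\mathrm d}{\mathrm dt}\int Q\dd x+O(\mathcal N^2)$. After an integration by parts, the third term is
\[
-\frac{\mathrm d}{\mathrm dt}\int\xi\,\bm l\cdot(\bm v\cdot\nabla)\bm\psi\dd x
+\int\xi\Bigl\{\partial_t\bm l\cdot(\bm v\cdot\nabla)\bm\psi-\sum_i\partial_i(v_i\bm l)\cdot\partial_t\bm\psi\Bigr\}\dd x,
\]
and the last integral is $O(\mathcal N^2)$. Hence
\begin{equation}\label{growth}
\mathscr E_\beta(t)\le\mathscr E_\beta(0)+C_1\int_0^t\mathcal N^2\dd t'.
\end{equation}

\emph{Step 3: coercivity.}
First take the coefficients of $\mathscr E_\beta$ at $t=0$, so that no constant depends on $M$. Put
\[
|\eta|_*^2=\sum_\ell\int_0^{H_\ell}\bigl(|\nabla\Psi_\ell|^2+\delta_\ell^{-2}|\partial_y\Psi_\ell|^2\bigr)\dd y,
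\]
which is comparable to $|\eta|^2$. Because $\delta_\ell^{-2}\bm\phi_\ell'$ is bounded, the integrand of $\mathscr E_\beta$ equals
\[
\tfrac12a\xi^2+\xi\sum_\ell\kappa_\ell(\bm u_\ell-\bm v)\cdot\nabla\Psi_\ell|_{y=H_\ell}+\tfrac12|\eta|_*^2+O\bigl(|\bm\psi'|(|\xi|+|\eta|)\bigr).
\]
The definition of $\alpha_\ell$ gives $\alpha_\ell H_\ell|\nabla\Psi_\ell|_{y=H_\ell}^2\le\int_0^{H_\ell}|\nabla\Psi_\ell|^2\dd y$. By~\eqref{variance} and the Cauchy--Schwarz inequality, the sum over $\ell$ is at most $\sqrt{a-c}\,|\eta|_*$ in absolute value. The form $a\xi^2-2\sqrt{a-c}\,|\xi||\eta|_*+|\eta|_*^2$ has determinant $c$ and bounded trace, so it is uniformly positive.

At time $t$ the coefficients have changed by at most $C_1t$. Thus, for $t\le T_1$ with $T_1$ small,
\[
\|(\xi,\eta)\|_0^2\le C_0\bigl(\mathscr E_\beta+\|\bm\psi'\|_0^2\bigr)\le C_0\bigl(\mathscr E_\beta+[\dot U]_{k-1}^2\bigr),
\]
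while $\mathscr E_\beta(0)\le C_0[\dot U(0)]_k^2$. Lemma~\ref{time} also gives $\frac{\mathrm d}{\mathrm dt}[\dot U]_{k-1}^2\le C_1\mathcal N^2$. Summing~\eqref{growth} over $|\beta|=k$, we obtain, with new constants,
\[
[\dot U(t)]_k^2\le C_0[\dot U(0)]_k^2+C_1\int_0^t\mathcal N^2\dd t'.
\]
Decrease $T_1$ so that $C_1T_1\le1$, and apply Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Take the solution given by Theorem~\ref{local}. Let $C_0$ be the constant of Proposition~\ref{stability} with $c/2$ in place of $c$, and put $M=2C_0\sqrt{M_0}$. As long as $[U]_m\le M$, $H_\ell\ge c/2$, and $t\le T_1$, case (a) gives $[U(t)]_m\le M/2$. During that time $H_\ell$ and $\mathfrak s$ change by at most $C_1t$. Let $T=\min\{T_1,c/(4C_1)\}$. By continuity, the bounds $[U]_m\le M$ and $H_\ell,\mathfrak s\ge c/2$ persist as long as the solution exists and $t\le T$. Theorem~\ref{local} then continues the solution up to $T$.
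\end{proof}

\section{Convergence of solutions; proof of Theorem~\ref{justification}}\label{S7}
We omit the superscript IW, and $\bm l$, $A$ are evaluated on the solution of the full model. The estimates of Section~\ref{S4} and Lemma~\ref{elliptic} are available with $m+1$ in place of $m$. Put $j=m-4N-2$. In the normalized variables $\|\nabla\phi_\ell\|_m\lesssim1$, and~\eqref{full} reads
\[
\Lambda_\ell\phi_\ell=\kappa_\ell\partial_t\zeta,\qquad
\partial_t\phi=-\zeta-\sum_\ell(-1)^\ell h_\ell^{-1}B_\ell(\phi_\ell),\qquad\phi=\sum_\ell\kappa_\ell\phi_\ell.
\]
In particular $\partial_t\zeta=\sum_\ell\kappa_\ell\Lambda_\ell\phi_\ell$. Hence $\partial_t\zeta$ and $\partial_t\phi$ are bounded and continuous in $H^{m-1}$.

\emph{The comparison function.}
Let $\tilde{\bm\phi}$ be given at each time by Lemma~\ref{elliptic} with $F=0$ and $f=\phi$, and put $\tilde U=(\zeta,\tilde{\bm\phi})$. Then $[\tilde U]_m\lesssim1$. The function $\tilde U(0)$ is the initial value of $U^\K$, so Theorem~\ref{uniform} gives existence and uniform bounds for $U^\K$.

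The matrices $\mathcal P$ and $\mathcal T$ are $C^1$ in time with values in $\mathcal M^{m-2}$, with bounded derivatives. Moreover
\[
\mathcal G(t)-\mathcal G(t')=-\mathcal G(t)\bigl(\mathcal P(t)-\mathcal P(t')\bigr)\mathcal G(t').
\]
By~\eqref{formula} and~\eqref{moments}, $\tilde U$ is therefore of class~\eqref{class} with $m-1$ in place of $m$, and $[\partial_t\tilde U]_{m-2}\lesssim1$. It satisfies~\eqref{approx} with $r=\partial_t\zeta-\tilde\lambda$ and some $r_0$.

\emph{The residuals.}
Let $\bm\phi^\circ$ correspond to the one-layer extensions $(V^N_{\phi_1},V^N_{\phi_2})$. By Lemma~\ref{square},
\[
D^*AD\bm\phi^\circ-\bm l\,\partial_t\zeta=(\bm l_\ell\,\nabla\cdot\bm f_\ell)_{\ell=1,2},\qquad\|\bm f_\ell\|_j\lesssim\varepsilon.
\]
Moving $\bm l_\ell$ inside the divergence produces only primed components. So the right-hand side is $D^*F$ with $\|F\|_j\lesssim\varepsilon$, and $\bm\varphi=\bm\phi^\circ-\tilde{\bm\phi}$ solves
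\[
D^*(AD\bm\varphi-F)=r\bm l,\qquad\bm l\cdot\bm\varphi=0.
\]
Lemma~\ref{elliptic} and the identity $r=\bm e\cdot D^*(AD\bm\varphi-F)$ give
\begin{equation}\label{close}
\|D\bm\varphi\|_j+\|r\|_{j-1}\lesssim\varepsilon.
\end{equation}
For any $\bm\phi$ with $\bm l\cdot\bm\phi=\phi$, the left-hand side of Bernoulli's equation in~\eqref{compact} is
\[
\partial_t\phi-(\bm l_\zeta\cdot\bm\phi)\partial_t\zeta+\zeta+\tfrac12A_\zeta D\bm\phi\cdot D\bm\phi.
\]
For $\bm\phi=\bm\phi^\circ$ this equals $\sum_\ell(-1)^\ell h_\ell^{-1}\bigl(\mathcal B_\ell(w_\ell^N,\Lambda_\ell\phi_\ell)-B_\ell(\phi_\ell)\bigr)$, which is $O(\varepsilon)$ in $H^j$ by Lemma~\ref{square}. Replacing $\bm\phi^\circ$ with $\tilde{\bm\phi}$ changes it by $O(\|D\bm\varphi\|_j)$ in $H^j$. Hence $\|r_0\|_j\lesssim\varepsilon$.

\emph{Conclusion.}
Apply Proposition~\ref{stability}, case (b), with $(m-1,j-1)$ in place of $(m,k)$. After decreasing $T$, we obtain $[U^\K-\tilde U]_{j-1}\lesssim\varepsilon$. This contains the estimate for $\zeta^\K-\zeta$. Finally,
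\[
\phi_\ell^\K-\phi_\ell=\bm l_\ell^\K\cdot(\bm\phi_\ell^\K-\tilde{\bm\phi}_\ell-\bm\varphi_\ell)+(\bm l_\ell^\K-\bm l_\ell)\cdot\bm\phi_\ell^\circ.
\]
By the last estimate and~\eqref{close}, the gradient of the right-hand side is $O(\varepsilon)$ in $H^{j-2}$. Undoing the normalization proves Theorem~\ref{justification}.\qed

\section{Comparison of Hamiltonians; proof of Theorem~\ref{hamiltonian}}\label{S8}
Let $\mathfrak a=\mathfrak a_1+\mathfrak a_2$ act on pairs. Let $V\in X_1\times X_2$ and $V^N\in X_1^N\times X_2^N$ minimize this form under the condition $\kappa\cdot V|_{s=1}=\phi$. The Euler--Lagrange equations are the conditions defining the two Hamiltonians, so
\[
2(\mathscr H^\K-\mathscr H^\IW)=\mathfrak a(V^N,V^N)-\mathfrak a(V,V)\ge0.
\]
Formula~\eqref{formula} with $F=0$ and $f=\phi$ also holds for $V$, with $Y$ built from $X_1\times X_2$. Thus $\|\nabla_\delta V\|_{2N+1}\lesssim\|\nabla\phi\|_{2N+1}$. Each component of $V$ solves~\eqref{laplace} for its own trace, and Lemma~\ref{taylor} with $k=2N+1$ provides a polynomial pair $W$ with the same traces. By the minimality of $V^N$, and since $W-V$ is $\mathfrak a$-orthogonal to $V$,
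\[
2(\mathscr H^\K-\mathscr H^\IW)\le\mathfrak a(W,W)-\mathfrak a(V,V)=\mathfrak a(W-V,W-V)\lesssim\varepsilon\|\nabla\phi\|_{2N+1}^2.
\]
The last inequality of the theorem follows by interpolation.\qed

\end{document}
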